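\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Sp}{\mathbb{S}}

\title{Structure of links of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The treewidth of a link is the least treewidth of its diagrams. Ru\'e, Thilikos and Velona described the links of treewidth at most two. We describe the links of treewidth at most $k$ for every $k\geq 3$. They are exactly those that can be cut, along spheres with at most $2k-2$ punctures, into trivial tangles and flat pants with at most $2k+2$ arcs; for $k=4$, and only then, one further piece is needed. In particular, a link has treewidth at most three if and only if it is a sum of arborescent links. As an application, we show that the torus link $T(p,q)$ has treewidth exactly $p+1$ when $p\geq3$ and $q$ is large, while $T(n,n)$ has treewidth $n-1$ for $n\geq 7$.
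\end{abstract}

\noindent{\bf Keywords:} treewidth, links, knots, arborescent links, torus links, sphere decompositions.

\section{Introduction}

A link-diagram is a plane graph, so a link can be measured by the structure of the graphs that represent it. Treewidth is of particular interest here, because the Jones, Kauffman and HOMFLY-PT polynomials can be computed efficiently from diagrams of small treewidth~\cite{MM,Burton}. We write $\tw(L)$ for the least treewidth of a diagram of the link $L$.

Exact information on this invariant has, to our knowledge, been confined to its lowest values. Ru\'e, Thilikos and Velona~\cite{RTV} proved that $\tw(L)\leq 2$, that is, $L$ has a $K_4$-minor-free diagram, if and only if $L$ is a split union of connected sums of torus links $T(2,q)$. The same diagrams were studied algorithmically in~\cite{BBFG}. The extension to bounded treewidth, beginning with treewidth three, is posed as an open problem in~\cite{RTV}. For general $k$, necessary conditions are known. De Mesmay, Purcell, Schleimer and Sedgwick~\cite{MPSS} showed that a knot of treewidth at most $k$ has an essential planar meridional surface with at most $8k+8$ boundary components, or has bridge number at most $4k+4$. Lunel and de Mesmay~\cite{LM} developed a theory of obstructions, and obtained the lower bound $\frac13\min(p,q)$ for the torus knot $T(p,q)$.

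We give a condition that is both necessary and sufficient, for every $k\geq3$. To state it, take a loopless plane graph $\Gamma$ with even degrees, view it in $\Sp^3$, and remove a small ball around each vertex. What remains is a system of arcs in a holed $3$-sphere, the \emph{flat piece} of $\Gamma$. When $\Gamma$ has three vertices we call it a \emph{flat pants}.

Our main result (Theorem~\ref{main}) is that, for $k\geq 3$ and $k\neq 4$,
\begin{quote}
\emph{$\tw(L)\leq k$ if and only if $L$ can be cut, along disjoint spheres that each meet it in at most $2k-2$ points, into trivial tangles and flat pants with at most $2k+2$ arcs.}
\end{quote}
For $k=4$ the same holds once we also allow the flat piece of an octahedron with a doubled equator. This piece cannot be omitted (Proposition~\ref{needed}).

For $k=3$ we obtain a direct analogue of the theorem of~\cite{RTV}, with $K_4$ replaced by the octahedron and the links $T(2,q)$ by Conway's arborescent links (Theorem~\ref{three}). This is a statement about links, and it fails for individual diagrams. For instance, the pretzel knot $P(3,3,3,3,3)$ has treewidth three, although its usual diagram contains the pentagonal prism, a graph of treewidth four, as a minor.

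We then compute treewidths. We prove that
\[
\tw(T(p,q))=p+1\quad (p\geq 3,\ q\geq 9^{2p+9}),\qquad\qquad \tw(T(n,n))=n-1\quad(n\geq 7)
\]
(Theorems~\ref{long} and~\ref{square}). Hence every integer $k\geq4$ is the treewidth of a torus knot. We also divide both bounds of~\cite{MPSS} by three, which gives $\frac34p-1\leq\tw(T(p,q))\leq p+1$ for all torus knots with $3\leq p<q$ (Corollary~\ref{bridge}). The enumerative results of~\cite{RTV} are not extended here.

Decompositions into trivial tangles and flat pants were introduced in~\cite{MPSS}, where they are derived from a tree-decomposition with the loss of a constant factor. To avoid this loss, we count edges along the decomposition tree, in the spirit of Bienstock~\cite{Bienstock}, and then use planarity to remove the spheres with $2k$ punctures. For the converse we add crossings, so that a single vertex controls two strands. The treatment of torus links starts from the small side of a sphere, an idea of Pardon~\cite{Pardon} and of~\cite{LM}, and ends with a determinant estimate of the kind used in normal surface theory~\cite{HLP}.

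\paragraph{Structure of the paper.} Section~\ref{prelim} contains the definitions and the basic ways of cutting a flat piece. The characterisation is proved in Section~\ref{structure} and applied to torus links in Section~\ref{torus}. Section~\ref{open} lists some open problems.

\section{Preliminaries}\label{prelim}

\subsection{Graph-theoretic preliminaries}

Graphs may have loops and parallel edges, unless they are called simple. We write $e(G)$ for the number of edges of $G$, and $e(X,Y)$ for the number of edges between two disjoint vertex sets. We put $d(X)=e(X,V(G)\setminus X)$. A vertex set is \emph{connected} if it induces a connected subgraph. In that case $G/X$ is obtained by contracting $X$ to a vertex and deleting the resulting loops.

A \emph{tree-decomposition} of $G$ is a tree $T$ with a \emph{bag} $\Omega_t\subseteq V(G)$ at each node $t$, such that the ends of each edge share a bag and the bags containing any given vertex form a non-empty subtree. Its width is $\max|\Omega_t|-1$, and the \emph{treewidth} of $G$ is the least possible width. Treewidth does not increase under taking minors, and a simple graph of treewidth $k$ has a vertex of degree at most $k$.

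A set $S$ is a \emph{minimal separator} if at least two components of $G-S$ contain a neighbour of every vertex of $S$. We use two known results. The first is obtained by taking a clique tree of a minimal triangulation.

\begin{theorem}[\cite{BP,PS}]\label{minsep}
A connected simple graph of treewidth at most $k$ has a tree-decomposition of width at most $k$ in which no bag contains another, and any two adjacent bags intersect in a minimal separator.
\end{theorem}

\begin{theorem}[\cite{HJ}; see also~\cite{FW}]\label{halin}
A simple graph of minimum degree at least four has $K_5$ or the octahedron $K_{2,2,2}$ as a minor.
\end{theorem}

\subsection{Preliminaries for knots and links}

Links are smooth, unoriented, and lie in $\Sp^3$, which we regard as the suspension of the projection sphere $\Sp^2$. A diagram may be disconnected and may contain circles without crossings. A link and its mirror image have the same treewidth, so $\tw(L)$ depends only on the homeomorphism type of the pair $(\Sp^3,L)$.

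\paragraph{Decomposition of links.}
A \emph{trivial tangle} with $n\geq0$ arcs is a pair homeomorphic to $(D^2\times I,\{n\text{ points}\}\times I)$. A \emph{pattern} is a loopless graph $\Gamma$ embedded in $\Sp^2$, all of whose degrees are even. Thus $d(X)$ is even for every vertex set $X$ of a pattern. Removing from $(\Sp^3,\Gamma)$ a small open ball around each vertex leaves the \emph{flat piece} $P(\Gamma)$.

We denote by $O$ the pattern formed by a $4$-cycle with doubled edges and two further vertices, each joined by one edge to every vertex of the cycle. It has $16$ edges.

\begin{definition}
Let $k\geq3$. A \emph{$k$-piece} is a pair homeomorphic to one of the following:
\begin{enumerate}[label=(\roman*),nosep]
\item a trivial tangle with at most $k-1$ arcs;
\item $P(\Gamma)$, where $\Gamma$ has three vertices, degrees at most $2k-2$, and at most $2k+2$ edges;
\item $P(O)$, if $k=4$.
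\end{enumerate}
A \emph{$k$-decomposition} of a link, or of a flat piece, is a finite family of disjoint spheres, transverse to the strands, that cuts it into $k$-pieces. A pattern $\Gamma$ is \emph{$k$-decomposable} if $P(\Gamma)$ has a $k$-decomposition.
\end{definition}

The pieces are arranged in a tree, and there is no restriction on the homeomorphisms by which they are glued.

\paragraph{Arborescent links.}
The \emph{algebraic tangles} are the four-ended tangle diagrams generated from single crossings and pairs of parallel arcs by quarter turns and tangle sum. A link is \emph{arborescent} if it is the closure of an algebraic tangle~\cite{Conway,BS}.

\paragraph{Torus links.}
Let $F$ be the standard torus, which splits $\Sp^3$ into solid tori $W'$ and $W$. The link $T(p,q)$ is a family of parallel curves on $F$. When these are coherently oriented, it has algebraic intersection number $p$ with a meridian of $W'$ and $q$ with a meridian of $W$. It is non-split. As a closed $p$-braid, it is the union of two trivial tangles with $p$ arcs each.

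\subsection{Cutting flat pieces}

Let $k\geq 3$, and let $\Gamma$ be a pattern with degrees at most $2k-2$. The contraction of two adjacent vertices $A,B$ is \emph{legal} if
\[
d(\{A,B\})\leq 2k-2\qquad\text{and}\qquad d(\{A,B\})+e(A,B)\leq 2k+2 .
\]
This always holds when $B$ has degree at most four and sends at least half of its edges to $A$. We then say that $B$ is \emph{absorbed} into $A$; the degree of $A$ does not increase.

\begin{lemma}\label{cut}
A connected pattern $\Gamma$ with degrees at most $2k-2$ is $k$-decomposable in each of the following cases.
\begin{enumerate}[label=(\alph*),nosep]
\item It has at most three vertices and at most $2k+2$ edges.
\item Some subdivision of it is $k$-decomposable.
\item Its vertices can be split into connected sets $Z,Z'$ such that $d(Z)\leq 2k-2$ and both $\Gamma/Z$ and $\Gamma/Z'$ are $k$-decomposable.
\item A legal contraction turns it into a $k$-decomposable pattern.
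\item $k=4$ and $\Gamma$ is $K_4$ with all edges doubled.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), add isolated vertices until there are three. In (a) and (b), the balls around the added vertices are trivial tangles with zero arcs or one arc. In (c), some simple closed curve in $\Sp^2$ crosses each edge between $Z$ and $Z'$ once, and no other edge. Its suspension cuts $P(\Gamma)$ into copies of $P(\Gamma/Z)$ and $P(\Gamma/Z')$.

For the other two cases, observe that an arc of $P(\Gamma)$ can be lifted into the upper half of $\Sp^3$, where it is unknotted and meets no other arc. It can then be placed over any other path joining the same two balls, its ends sliding on the boundary spheres. This does not change the homeomorphism type of the pair. The same is true in the lower half.

For (d), let $A,B$ be the contracted vertices, and move all edges between them next to one of these edges. Take a curve closely surrounding $A$, $B$ and these edges. Its suspension cuts $P(\Gamma)$ into $P(\Gamma/\{A,B\})$ and a flat pants with $d(\{A,B\})+e(A,B)$ arcs.

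For (e), draw a doubled $4$-cycle with one doubled diagonal inside it and the other outside. Move one copy of the inner diagonal to the outside through the upper half of $\Sp^3$, and one copy of the outer diagonal to the inside through the lower half. There is now one crossing on each side of the cycle. Cutting out small balls around the two crossings leaves $P(O)$.
\end{proof}

\section{Structure of links of treewidth at most $k$}\label{structure}

\subsection{From diagrams to spheres}

We first decompose the patterns that will arise from one bag, and from two adjacent bags, of a tree-decomposition.

\begin{lemma}\label{onebag}
Let $k\geq4$, let $\Gamma$ be a connected pattern with degrees at most $2k-2$, and let $X$ be a set of vertices of degree four such that
\begin{equation}\label{cost}
2|X|+e(\Gamma-X)\leq 2k+2 .
\end{equation}
Then $\Gamma$ is $k$-decomposable.
\end{lemma}

\begin{proof}
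Subdividing the edges with both ends in $X$ does not change the left side of~\eqref{cost}. So we may assume that $X$ is independent, and under this assumption we use induction on the number of vertices. If some $x\in X$ has at least two edges to the same vertex, we absorb $x$ into that vertex and remove it from $X$. This adds at most two edges to $\Gamma-X$, so~\eqref{cost} persists. We may therefore assume that each vertex of $X$ has four distinct neighbours.

\smallskip\noindent\emph{Case 1: $X=\emptyset$.} By Lemma~\ref{cut}(a) we may assume that there are at least four vertices. It suffices to find adjacent $A,B$ with $d(\{A,B\})\leq 2k-2$, since their contraction is legal. Suppose instead that $d(\{A,B\})\geq 2k$ for all adjacent $A,B$. By~\eqref{cost}, and because $d(\{A,B\})>d(B)$, we get
\[
e(A,B)+e(\Gamma-\{A,B\})\leq 2,\qquad 2e(A,B)<d(A).
\]
By the second inequality, every vertex has at least three distinct neighbours. So $\Gamma-\{A,B\}$ has an edge, and the first inequality shows that $\Gamma$ is simple. Its degrees are even, hence at least four. Thus $\Gamma-\{A,B\}$ is a simple graph of minimum degree at least two. It has at least three edges, a contradiction.

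\smallskip\noindent\emph{Case 2: $X\neq\emptyset$.} Let $x\in X$ have neighbours $A_1,A_2,A_3,A_4$ in cyclic order, and put $d_{ij}=d(\{A_i,A_j\})$. Suppose that $d_{ij}\leq 2k-2$ for some $i\neq j$. If $A_i$ and $A_j$ are adjacent, their contraction is legal, because $d_{ij}+e(A_i,A_j)$ is at most the left side of~\eqref{cost}. If they are not adjacent, contract $x$ with $A_i$ and then with $A_j$, and remove $x$ from $X$. Each step contracts a single edge, and the new degrees are $d(A_i)+2\leq d_{ij}$ and $d_{ij}$, so both steps are legal. In both situations~\eqref{cost} persists and the induction hypothesis applies.

It remains to exclude that all six numbers $d_{ij}$ are at least $2k$. An edge of $\Gamma-X$ contributes at most $4$ to their sum, with equality only if it joins two of the $A_i$. A vertex of $X$ adjacent to $r$ of the $A_i$ contributes $3r\leq 8+\binom r3$, with equality only if $r\geq3$. As $\Gamma$ contains no $K_{3,3}$, each of the four triples of the $A_i$ has at most two common neighbours. Hence
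\[
12k\leq \sum_{i<j}d_{ij}\leq 4e(\Gamma-X)+8|X|+8\leq 8k+16 .
\]
This forces $k=4$ and equality throughout. In particular all $d_{ij}$ equal $8$, and each triple has a second common neighbour in $X$.

In $\Gamma-x$, every path from $A_1$ to $A_3$ meets every path from $A_2$ to $A_4$. So the second common neighbours of $A_1,A_2,A_3$ and of $A_2,A_3,A_4$ are the same vertex $x'$, and there is no edge $A_1A_3$ or $A_2A_4$. Equality also gives $X=\{x,x'\}$, and $\Gamma-X$ has six edges, all between the $A_i$. But then $d_{13}=6+4=10$, a contradiction.
\end{proof}

\begin{lemma}\label{twobags}
Let $k\geq4$, and let $\Gamma$ be a connected pattern with degrees between $4$ and $2k-2$. Suppose that its vertices are partitioned into $V_1,M,V_2$ so that
\begin{enumerate}[label=(\roman*),nosep]
\item each vertex of $M$ has degree four, with two edges to $V_1$ and two edges to $V_2$;
\item $d(V_1)=d(V_2)=2k$;
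\item $V_i$ is connected, all edges inside $V_i$ are incident with one vertex $z_i$, and there are at most two such edges unless $d(z_i)=4$.
\end{enumerate}
Then $\Gamma$ is $k$-decomposable.
\end{lemma}

\begin{proof}
We first reduce each $V_i$, by legal contractions, to two vertices joined by one or two edges. It can never become a single vertex, since $d(V_i)=2k$. If $V_i$ contains more than two edges and two of them are parallel, absorb $z_i$ into their other end, and call the new vertex $z_i$. Now either $V_i$ has the required form, or it is a star without parallel edges and with at least two leaves. In the latter case each leaf $A$ satisfies
\[
d(\{z_i,A\})=2k-\sum_{A'}\big(d(A')-2\big)\leq 2k-2,
\]
where $A'$ runs over the other leaves. So we may contract leaves into $z_i$ until only one remains.

Write $V_1=\{A,B\}$ and $V_2=\{C,D\}$. Absorb every vertex of $M$ that has two edges to the same vertex; this preserves (ii). The remaining $s$ vertices of $M$ are joined once to each of $A,B,C,D$, so $s\leq2$ by planarity. Put
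\[
a=e(A,B),\quad c=e(C,D),\quad x=e(A,C),\quad x'=e(B,D),\quad y=e(A,D),\quad y'=e(B,C),
\]
and $\sigma=a+c$. Then $a,c\in\{1,2\}$ and $x+x'+y+y'+2s=2k$. If $\sigma=2$, Lemma~\ref{onebag} applies with $X=M$. So let $\sigma\in\{3,4\}$.

We claim that $\Gamma$ is $k$-decomposable whenever
\begin{equation}\label{option}
\min(x,x')\geq\sigma-2\qquad\text{and}\qquad x+x'>\sigma .
\end{equation}
Indeed, $w=d(\{A,C\})=2k+\sigma-x-x'$ is then an even number less than $2k$, and both $w+x$ and $w+x'$ are at most $2k+2$. Also $x\geq1$. So the contraction of $A$ and $C$ is legal. After absorbing $M$ into the new vertex we have three vertices and $w+x'$ edges, which proves the claim. By symmetry, the claim also holds with $y,y'$ in place of $x,x'$.

Exchanging $A$ with $B$, or $C$ with $D$, we may assume that $y'$ is the smallest of $x,x',y,y'$. If $s\geq1$ then $y'=0$, as $\Gamma$ contains no $K_5$. The inequalities $d(A)\leq 2k-2$ and $d(D)\leq 2k-2$ read
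\[
x'\geq a+2-s-y',\qquad x\geq c+2-s-y' .
\]
Note that $a,c\geq\sigma-2$. There are three possibilities.
\begin{itemize}
\item $s+y'\leq 1$. Then $x'>a$ and $x>c$, so~\eqref{option} holds.
\item $s=0$ and $y'\geq2$. Then~\eqref{option} holds for $x,x'$ or for $y,y'$, unless $\sigma=4$ and $x=x'=y=y'=2$. In that case $k=4$ and Lemma~\ref{cut}(e) applies.
\item $s=2$ and $y'=0$. Then $x'\geq a$ and $x\geq c$. The cycle $ABDC$ and the two vertices of $M$ form an octahedron. This is a maximal planar graph, so $y=0$ and $x+x'=2k-4$. Hence~\eqref{option} holds, unless $k=\sigma=4$ and $x=x'=2$. In that case $\Gamma=O$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{graphs}
Let $k\geq3$. Every connected pattern $G$ with degrees at most four and treewidth at most $k$ is $k$-decomposable.
\end{proposition}

\begin{proof}
We use induction on the number of vertices. By Lemma~\ref{cut}(a) we may assume that there are at least four. A vertex of degree two can be absorbed, so we may assume that $G$ is $4$-regular.

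Suppose that $d(Z)\leq4$ for some set $Z$ with $2\leq|Z|\leq |V(G)|-2$, and choose such a set with $d(Z)$ minimum. Both $Z$ and its complement are connected: otherwise $d(Z)=4$, and a component of one of them would be a better choice. The two contractions are smaller minors of $G$ with degrees at most four, so Lemma~\ref{cut}(c) applies. Thus we may assume that
\begin{equation}\label{six}
d(Z)\geq 6\quad\text{whenever}\quad 2\leq|Z|\leq |V(G)|-2 .
\end{equation}
It follows that $G$ is simple, and so $k\geq4$. Also, $G$ is $3$-connected: given a separation by at most two vertices, we could assign each of them to the side where it has more neighbours and contradict~\eqref{six}. Consequently each minimal separator leaves exactly two components, because a third would give a $K_{3,3}$ minor.

\smallskip\noindent\emph{Placing the vertices.} Take a tree-decomposition $(T,(\Omega_t))$ as in Theorem~\ref{minsep}. Place each vertex $u$ at a node $\mu(u)$ whose bag contains it, so as to minimise
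\[
\sum_{uu'\in E(G)}\operatorname{dist}_T(\mu(u),\mu(u')).
\]
Let $tt'$ be an edge of $T$ and let $S=\Omega_t\cap\Omega_{t'}$, so that $|S|\leq k$. Let $U,U'$ be the sets of vertices placed on the side of $t$ and of $t'$. Then $U\setminus S$ and $U'\setminus S$ are the two components of $G-S$. Each vertex of $S$ has neighbours in both, so $U$ and $U'$ are connected.

Suppose that we move a vertex $u\in S\cap U$ to $t'$, a distance $\ell\geq1$. This shortens each edge from $u$ to $U'$ by $\ell$, and lengthens each other edge at $u$ by at most $\ell$. By minimality and symmetry,
\begin{equation}\label{two}
\text{each vertex of $S$ has at most two neighbours placed on the other side of $tt'$.}
\end{equation}
Every edge between $U$ and $U'$ has an end in $S$, so $d(U)\leq 2k$. We call $tt'$ \emph{heavy} if $d(U)=2k$. Otherwise $d(U)\leq 2k-2$.

\smallskip\noindent\emph{Heavy edges.} If $tt'$ is heavy, then $|S|=k$ and each vertex of $S$ has exactly two neighbours on the other side, neither of them in $S$. Moreover $S$ is independent. Indeed, two adjacent vertices $u,u'\in S$ would lie on the same side, say in $U$. Moving $u$ to $t'$ would give another optimal placement, in which $u'$ violates~\eqref{two}. Hence each vertex of $S$ has two neighbours in each component of $G-S$.

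No node $t$ is incident with two heavy edges. Suppose otherwise. Let $S_1,S_2$ be their separators, and let $R_i$ be the component of $G-S_i$ on the side away from $t$. We have $S_1\neq S_2$, since otherwise $R_1$, $R_2$ and $\Omega_t\setminus S_1$ would lie in three different components. So $I=S_1\cap S_2$ has $k-1$ vertices, and all their neighbours are in $R_1\cup R_2$. The set $Z=V(G)\setminus(R_1\cup R_2\cup I)$ contains the two vertices of $\Omega_t\setminus I$. The only edges leaving $Z$ are two from $S_1\setminus I$ to $R_1$ and two from $S_2\setminus I$ to $R_2$. This contradicts~\eqref{six}.

\smallskip\noindent\emph{The local patterns.} Delete from $T$ all edges that are not heavy. Each remaining component $T_0$ is a single node or a single heavy edge. A \emph{branch} of $T_0$ is the set of vertices placed in one component of $T-T_0$. Let $\Gamma$ be obtained from $G$ by contracting each branch; its degrees lie between $4$ and $2k-2$. By repeated use of Lemma~\ref{cut}(c), it suffices to show that every such $\Gamma$ is $k$-decomposable.

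Let $T_0$ be a node $t$, and let $X$ be the set of vertices placed at $t$. The ends of an edge share a bag, so an edge between two different branches has an end in $\Omega_t\setminus X$. By~\eqref{two}, each vertex of $\Omega_t\setminus X$ has at most two neighbours outside its branch. Hence $2|X|+e(\Gamma-X)\leq 2|\Omega_t|\leq 2k+2$, and Lemma~\ref{onebag} applies.

Let $T_0$ be a heavy edge $tt'$ with separator $S$, and let $R,R'$ be the components of $G-S$ on the sides of $t,t'$. Then $\Omega_t=S\cup\{v\}$ for some $v\in R$. Let $M$ consist of the vertices of $S$ placed at $t$ or $t'$. Let $V_1$ consist of the branches attached at $t$, together with $v$ if $\mu(v)=t$. Define $V_2$ in the same way at $t'$. Each vertex of $S$ has two neighbours in $R$ and two in $R'$, which gives conditions (i) and (ii) of Lemma~\ref{twobags}.

For (iii), $V_1$ is connected because $R$ is connected and meets each of its members. An edge between two members of $V_1$ has an end in $\Omega_t$. This end is not in $S$: by~\eqref{two}, a vertex of $S$ that lies in a branch at $t$ has no neighbours outside that branch except its two neighbours in $R'$. So all these edges are incident with $v$. Either $v$ is itself a vertex of $\Gamma$, of degree four, or it lies in a branch and there are at most two such edges, again by~\eqref{two}. The same holds for $V_2$, and Lemma~\ref{twobags} applies.
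\end{proof}

\subsection{From spheres to diagrams}

Let $P$ be a pair obtained by gluing $k$-pieces along a tree. A \emph{drawing} of $P$ is a tangle diagram that represents a pair homeomorphic to $P$. It lies in a $2$-sphere with one hole for each boundary sphere of $P$. Its vertices are the crossings, and possibly some subdivision vertices of degree two. We require every edge that ends on a boundary circle to have a vertex at its other end, and we call this vertex the \emph{label} of the endpoint. A \emph{$k$-drawing} is a drawing such that
\begin{enumerate}[label=(D\arabic*)]
\item each boundary circle has at most $k$ labels, and each of them occurs on that circle either at one endpoint (a \emph{single}) or at two consecutive endpoints (a \emph{double});
\item the graph has a tree-decomposition of width at most $k$ in which, for each boundary circle, some bag contains all its labels.
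\end{enumerate}
To \emph{twist} two consecutive endpoints is to insert a crossing between their strands, next to the boundary circle. This does not change the homeomorphism type of the represented pair.

\begin{lemma}\label{drawpiece}
Every $k$-piece has a $k$-drawing.
\end{lemma}

\begin{proof}
Draw a trivial tangle with each arc joining two consecutive endpoints, subdivide each arc once, and use a single bag.

Next let $\Gamma$ have three vertices $A,B,C$. The edges between any two of them form a band of adjacent parallel edges, and the sizes of the three bands have the same parity. Group each band into adjacent pairs, and twist each pair at one of its ends. If the sizes are odd, one outermost edge of each band is left over. Choose these so that the two at $A$ are consecutive there, twist those two, and subdivide the third. The drawing has $\lceil e(\Gamma)/2\rceil\leq k+1$ vertices, so a single bag suffices. Each circle has at most $2k-2$ endpoints and at most two singles, hence at most $k$ labels.

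Finally let $k=4$, let $ABCD$ be the doubled cycle of $O$, and let $X,Y$ be the other two vertices. Twist each doubled edge, creating crossings $w_{AB},w_{BC},w_{CD},w_{DA}$. At $X$, twist the strands going to $A,B$, creating $x_1$, and those going to $C,D$, creating $x_2$. Create $y_1,y_2$ at $Y$ in the same way. No two of these crossings are adjacent, and (D1) holds. Adding $w_{BC}$ and $w_{DA}$ to each of the sets
\[
\{w_{AB},x_1,y_1\},\quad\{x_1,x_2,y_1\},\quad\{x_2,y_1,y_2\},\quad\{x_2,y_2,w_{CD}\}
\]
gives a path of bags satisfying (D2).
\end{proof}

\begin{lemma}\label{glue}
Suppose that $P$ and $P'$ have $k$-drawings. Any pair obtained by gluing them along one boundary sphere of each, with $2n\leq 2k-2$ punctures, has a $k$-drawing.
\end{lemma}

\begin{proof}
The case $n=0$ is immediate, so let $n\geq 1$. Consider a twist on the relevant circle of a $k$-drawing. The new crossing $w$ becomes the label of both endpoints. We keep (D2) by attaching a new bag, made of $w$ and the old labels of the circle. The number of labels falls by one if two singles are twisted, rises by one if the endpoints belong to two different doubles, and is otherwise unchanged. So we still have a $k$-drawing, provided that this number does not exceed $k$.

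Call the circle \emph{paired} if all its labels are doubles. We can make it paired by Reidemeister II moves, that is, by pairs of opposite twists, without ever increasing the number of labels. Indeed, apply such a move to a single and the next endpoint clockwise. If that endpoint is also a single, both singles disappear. Otherwise the single reappears two positions further on. The number of singles is even, so repeating this step removes them all.

A paired circle has $n\leq k-1$ labels. We may therefore perform any one twist on it, of either sign, and then make it paired again. In this way we can add any braid next to the circle.

After replacing one drawing by its mirror image if necessary, the given gluing differs from the gluing of the two drawings along their circles by an orientation-preserving mapping class of the punctured sphere. Every such class is a product of half-twists of consecutive punctures~\cite[Chapter 9]{FM}. So we may assume that both circles are paired, and that joining the two drawings along them represents the required pair.

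Number the labels cyclically as $w_1,\dots,w_n$ on one circle and $w'_1,\dots,w'_n$ on the other, so that the new edges at $w_i$ go to $w'_i$ or $w'_{i-1}$, with indices modulo $n$. Connect the two tree-decompositions by the path of bags
\[
\{w_i,\dots,w_n\}\cup\{w'_1,\dots,w'_i\}\cup\{w'_n\},\qquad i=1,\dots,n .
\]
These bags cover the new edges and have size at most $n+2\leq k+1$.
\end{proof}

\begin{theorem}\label{main}
Let $k\geq 3$. A link has treewidth at most $k$ if and only if it has a $k$-decomposition.
\end{theorem}

\begin{proof}
If $L$ has a $k$-decomposition, Lemmas~\ref{drawpiece} and~\ref{glue} give a $k$-drawing of $(\Sp^3,L)$. Suppressing its subdivision vertices leaves a diagram of $L$, or of its mirror image, of treewidth at most $k$.

Conversely, let $L$ have a diagram of treewidth at most $k$. Removing a loop by a Reidemeister I move yields a minor, so we may assume that there are no loops. A circle without crossings is the union of two trivial tangles. For any other connected diagram, with graph $G$, small balls around the crossings are trivial tangles with two arcs. Their complement is $P(G)$, which has a $k$-decomposition by Proposition~\ref{graphs}.

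A disconnected diagram gives a split union of links of the kinds just treated. A trivial tangle can be cut into a smaller copy of itself, an empty ball, and a flat pants whose pattern has an isolated vertex. So any $k$-decomposition of a link can be refined to one in which some piece is an empty ball. Removing such a ball from each of two links and gluing gives a $k$-decomposition of their split union.
\end{proof}

In particular, a link with a $b$-bridge presentation, $b\geq2$, has treewidth at most $b+1$.

\subsection{Treewidth three}

\begin{theorem}\label{three}
The following are equivalent for a link $L$.
\begin{enumerate}[label=(\roman*),nosep]
\item $\tw(L)\leq 3$.
\item $L$ has a $K_{2,2,2}$-minor-free diagram.
\item $L$ is obtained from arborescent links by connected sums and split unions.
\end{enumerate}
\end{theorem}

\begin{proof}
The octahedron has treewidth four, so (i) implies (ii).

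Assume (ii). A disconnected diagram, a loop, or a cut with two edges expresses $L$ as a split union or connected sum of links whose diagrams are smaller minors of the given one. By induction, it suffices to treat a loopless $4$-edge-connected diagram. We follow Conway's reduction~\cite{Conway}, regarding each vertex as an algebraic tangle. Suppose that there are at least three vertices. By Theorem~\ref{halin}, some vertices $u,v$ are joined by parallel edges. By $4$-edge-connectivity there are exactly two such edges, and they cannot have vertices on both sides, so they bound a face. Contracting $\{u,v\}$ replaces two tangles by their sum. The new graph is again loopless, $4$-regular, $4$-edge-connected and $K_{2,2,2}$-minor-free. We end with two vertices joined by four edges, so $L$ is arborescent.

Assume (iii). An arborescent link has a $3$-decomposition, because each tangle sum is a flat pants whose pattern is a doubled triangle. By Theorem~\ref{main} it has treewidth at most three. Split unions clearly preserve this bound. A connected sum replaces an edge $uu'$ of one diagram and an edge $vv'$ of another by $uv$ and $u'v'$. The two tree-decompositions can then be joined through the bags $\{u,u',v\}$ and $\{u',v,v'\}$.
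\end{proof}

\section{Treewidth of torus links}\label{torus}

\subsection{Linking numbers}

The \emph{linking graph} of a link has its components as vertices, two of them being adjacent when their linking number is non-zero.

\begin{lemma}\label{linking}
Suppose that $L$ has $n$ components and a $k$-connected linking graph. Then every $k$-decomposition of $L$ has a flat piece with at least $2n$ arcs.
\end{lemma}

\begin{proof}
Each sphere meets at most $k-1$ components. The others induce a non-empty connected subgraph of the linking graph, so they all lie on the same side of the sphere. Direct each edge of the tree of pieces towards that side, and take a sink. None of the balls complementary to this piece contains a whole component of $L$. The piece is not a trivial tangle, since it would then contain a closed component. So it is a flat piece. Every component of $L$ runs along one of its arcs, and hence along at least two, because each arc joins two different balls.
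\end{proof}

We first use this to show that the case $k=4$ of Theorem~\ref{main} is a true exception.

\begin{proposition}\label{needed}
There is a link of treewidth four such that each of its $4$-decompositions contains the piece $P(O)$.
\end{proposition}

\begin{proof}
Take the flat piece of the doubled $K_4$. Fill each of its four holes with a trivial tangle whose arcs join the two ends of each doubled edge. The resulting link has one component for each edge of $K_4$. By changing the gluings by pure braids, we can make the three components through each hole link pairwise. The linking graph is then the octahedron, which is $4$-connected. The link has a $4$-decomposition by Lemma~\ref{cut}(e). By Lemma~\ref{linking}, every $4$-decomposition has a piece with at least $12$ arcs, and this can only be $P(O)$. In particular there is no $3$-decomposition.
\end{proof}

\begin{theorem}\label{square}
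For $n\geq7$, the link $T(n,n)$ has treewidth $n-1$.
\end{theorem}

\begin{proof}
The linking graph is complete. For $k=n-2\geq5$, every $k$-piece has at most $2n-2$ arcs. So Lemma~\ref{linking} and Theorem~\ref{main} give the lower bound.

For the upper bound, write $n=a+b+c$ with $a,b,c\geq2$. The link $T(n,n)$ consists of $n$ fibres of the Hopf fibration. It is therefore obtained from $T(3,3)$ by replacing the components with twisted bundles of $a$, $b$ and $c$ parallel strands. Up to mirror image, $T(3,3)$ is the pretzel link $P(2,2,-2)$. Push the twisting of the bundles into its three columns. Each column is then a braid, hence a trivial tangle. Their complement is a flat pants with bands of $2a$, $2b$ and $2c$ arcs. It has $2n$ arcs and degrees at most $2n-4$, so we have an $(n-1)$-decomposition.
\end{proof}

\subsection{Long torus links}

In this subsection $L=T(p,q)\subset F$, with $3\leq p\leq q$. A ball whose boundary is transverse to $F$ is \emph{small} if its intersection with $F$ lies in a union of disjoint discs in $F$. The next lemma follows the approach of~\cite{Pardon,LM}.

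\begin{lemma}\label{small}
\begin{enumerate}[label=(\alph*),nosep]
\item If a sphere is transverse to $F$ and meets $L$ in fewer than $2p$ points, exactly one of its sides is small.
\item Smallness is preserved along a generic isotopy of balls whose boundaries meet $L$ in fewer than $2p$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that some intersection curve is essential in $F$. The essential curves are parallel, and there are at least two of them because the sphere separates. One of them bounds a disc on the sphere whose interior meets $F$ only in inessential curves. This curve is null-homotopic in $W$ or in $W'$, so it is a meridian. Then each essential curve meets $L$ in at least $p$ points, a contradiction. So all the curves lie in a union of disjoint discs in $F$. The complement of these discs is connected and has genus one. It lies on one side of the sphere, and only the other side is small.

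(b) By (a), whenever $\partial B$ is transverse to $F$, the image of $H_1(F\cap B)$ in $H_1(F)$ has rank $0$ if $B$ is small and rank $2$ otherwise. At a generic tangency, $F\cap B$ changes by a single handle, so the rank changes by at most one. Hence it is constant.
\end{proof}

By (b), smallness is well defined, after a slight perturbation, for every ball whose boundary meets $L$ transversely in fewer than $2p$ points. It does not change when $F$ is moved by an ambient isotopy fixing $L$. Moreover, a trivial tangle with fewer than $p$ arcs is small, since its ball can be shrunk to one disjoint from $F$ without increasing the number of punctures.

\begin{lemma}\label{bound}
Let $\Gamma$ be a connected pattern with $m\geq1$ edges and degrees less than $2p$. If $(\Sp^3,L)$ is the union of a copy of $P(\Gamma)$ and small balls filling its holes, then $q\leq 2\cdot 9^m$.
\end{lemma}

\begin{proof}
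Identify $\Sp^3$ with the suspension of $\Sp^2$ so that the copy is $P(\Gamma)$ itself. Let $Y$ be the suspension of the dual graph of $\Gamma$. It consists of one disc $Y_e$ for each edge $e$ of $\Gamma$, and $Y_e$ meets $L$ in exactly one point. The suspension of a dual vertex is an arc joining the two poles, which we call a \emph{seam}. Since $\Gamma$ has no bridges, each $Y_e$ is bounded by two distinct seams. Each component of $\Sp^3\setminus Y$ contains one of the filling balls, which can be inflated through spheres transverse to $L$ to cover any compact subset of that component. So every loop in $\Sp^3\setminus Y$ lies in a small ball.

\smallskip\noindent\emph{Position of $F$.} Move $F$ by an ambient isotopy fixing $L$, so that it is transverse to $Y$, both poles are in the interior of $W'$, and, subject to this, $F$ meets the seams in as few points as possible. No arc of $F\cap Y_e$ can bound, together with a subarc of a seam, a disc in $Y_e$ disjoint from $L$. Otherwise, pushing the seam across this disc, or equivalently moving $F$ by the inverse isotopy, would remove at least two intersection points.

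Thus every outermost arc of $F\cap Y_e$ cuts off a closed disc containing a pole or the point $L\cap Y_e$. The tree dual to the arcs of $F\cap Y_e$ therefore has at most three leaves. Call the components of $W\cap Y_e$ the \emph{cells} of $Y_e$, and call the arcs in which $W$ meets the seams \emph{segments}. It follows that every cell of $Y_e$ contains at most two segments, except possibly one cell, which contains three. Let $c_e$ be the cell whose boundary contains $L\cap Y_e$.

\smallskip\noindent\emph{A linear system.} Orient the cells, and consider the integer weights $\omega$ for which $\sum\omega(c)\,c$ is a relative cycle of $(W,F)$. They are the integer solutions of a homogeneous linear system, with one equation for each segment. A cell has coefficient $\pm1$ in the equation of each segment that it contains. The boundary of the cycle has algebraic intersection number
\[
\lambda(\omega)=\sum_e\pm\,\omega(c_e)
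\]
with $L$ in $F$. Since $H_2(W,F)$ is generated by a meridian disc $\Delta$, the number $\lambda(\omega)$ is a multiple of $q$.

We claim that $\lambda(\omega)\neq0$ for some solution. Put $N=F\cup(Y\cap W)$ and consider the exact sequence
\[
H_2(N,F)\longrightarrow H_2(W,F)\longrightarrow H_2(W,N)\cong H^1(W\setminus N),
\]
where the isomorphism is Lefschetz duality. The image of $\Delta$ assigns to a loop $\gamma\subset W\setminus N$ its linking number with $\partial\Delta$. Now $\gamma$ lies in a small ball, and $\partial\Delta$ can be isotoped in $F$ off this ball. So the linking number is zero. Hence the class of $\Delta$ comes from $H_2(N,F)$, that is, from a solution $\omega$. This solution has $\lambda(\omega)=\pm q$.

\smallskip\noindent\emph{A small solution.} Call a cell \emph{special} if it is some $c_e$ or contains three segments. The column of every other cell has $\ell^1$-norm at most two. While some non-special unknown has a coefficient $\pm1$, eliminate it. This deletes an equation, or replaces two equations by their sum or difference, so no column norm increases. At the end, each remaining non-special unknown occurs in at most one equation, with coefficient $\pm2$. Delete these equations too. We obtain a system $\Sigma$ in the special unknowns. Every original solution restricts to a solution of $\Sigma$, and twice any integer solution of $\Sigma$ extends to an original integer solution.

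By the claim, the row $\lambda$ is not in the row space of $\Sigma$. Choose a basis among the rows of $\Sigma$, append $\lambda$, and choose columns giving a square matrix with determinant $\delta\neq0$. By Cramer's rule, $\Sigma$ has an integer solution with $\lambda=\delta$. So $q$ divides $2\delta$. Finally, $|\delta|$ is at most the product of the $\ell^1$-norms of the chosen columns. Each disc $Y_e$ supplies either two special columns of norm at most $3$, or one of norm at most $4$. Hence $|\delta|\leq 9^m$.
\end{proof}

\begin{theorem}\label{long}
If $p\geq3$ and $q\geq 9^{2p+9}$, then $T(p,q)$ has treewidth $p+1$.
\end{theorem}

\begin{proof}
The upper bound holds because $L$ has a $p$-bridge presentation. Suppose that $\tw(L)\leq p$, and take a $p$-decomposition, as given by Theorem~\ref{main}. Its spheres meet $L$ in at most $2p-2$ points. Direct each edge of the tree of pieces away from the small side of its sphere, and take a sink. All balls complementary to this piece are small. The piece is not a trivial tangle, since both sides of its boundary would then be small. So it is a flat piece $P(\Gamma)$, where $\Gamma$ has three vertices or $\Gamma=O$.

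The sphere at an isolated vertex of $\Gamma$ has an empty side, because $L$ is non-split, and this is its small side. Put these empty balls back and delete the isolated vertices. What remains of $\Gamma$ is connected and has $m\geq1$ edges. Here $m\leq 2p+2$, or else $p=4$ and $m=16$. Lemma~\ref{bound} gives $q\leq 2\cdot9^{2p+8}$, a contradiction.
\end{proof}

\subsection{Arbitrary torus knots}

The proof of the main theorem of~\cite{MPSS} draws the following conclusion from the thin position theory of Hayashi and Shimokawa~\cite{HS}. Suppose that a knot has a multiple Heegaard splitting by spheres, each meeting it in at most $c$ points. Then it has an essential planar meridional surface with at most $c$ boundary components, or bridge number at most $c/2$. We refer to~\cite{MPSS} for the definitions. That paper obtains $c=8k+8$ for knots of treewidth at most $k$.

\begin{corollary}\label{bridge}
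Let $k\geq3$. A knot of treewidth at most $k$ has an essential planar meridional surface with at most $\frac83(k+1)$ boundary components, or bridge number at most $\frac43(k+1)$. In particular, every torus knot with $3\leq p<q$ satisfies $\frac34p-1\leq \tw(T(p,q))\leq p+1$.
\end{corollary}

\begin{proof}
Take a $k$-decomposition. If $P(O)$ occurs, cut it into flat pants with $10$ arcs each, now allowing spheres with eight punctures. To do so, contract one doubled edge and then absorb the two vertices of degree four, cutting at each step as in the proof of Lemma~\ref{cut}(d). All pants now have at most $2k+2$ arcs.

In each trivial tangle take a sphere parallel to the boundary. In each pants take parallel copies of the two boundary spheres with fewest punctures, and tube them together along an arc in a face of the pattern. These spheres cut the pieces into compression bodies in which every arc is vertical or a bridge, so we have a multiple Heegaard splitting. The three degrees of a pants sum to at most $4k+4$, so we can take $c=\frac23(4k+4)$.

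A torus knot has no essential planar meridional surface~\cite{Tsau}, and its bridge number is $p$~\cite{Schubert}. For $p\geq3$ its treewidth is at least three, by~\cite{RTV}. The last assertion follows.
\end{proof}

\section{Open problems}\label{open}

Theorem~\ref{main} and the result of~\cite{RTV} together describe the links of treewidth at most $k$ for all $k\geq2$. We do not know the answers to the following questions.
\begin{itemize}
\item How many links of treewidth at most three have a given crossing number? The diagrams built in Section~\ref{structure} are usually not minimal, so the counting method of~\cite{RTV} does not carry over directly.
\item What is $\tw(T(p,q))$ in the range $p<q<9^{2p+9}$? Theorem~\ref{square} shows that some condition on $q$ is needed in Theorem~\ref{long}, but we expect a condition linear in $p$ to suffice.
\item Is the treewidth of a link computable? By Theorem~\ref{main}, the question for $k\geq3$ is whether the existence of a $k$-decomposition can be decided.
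\end{itemize}

\end{document}
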